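\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[alphabetic]{amsrefs}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Morse-Rad\'o Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, Secondary 57K20, 58E05}
\keywords{Minimal surfaces, critical points, Rad\'o functions}

\begin{document}

\begin{abstract}
Hoffman, Mart\'in, and White expressed the number of saddles of a minimal foliation function on a compact minimal surface in terms of boundary minima and the Euler characteristic. We give a short proof of their formula, and of its extension to Rad\'o functions, by using the sublevel sets to filter one finite-dimensional vector space.
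\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical theorems control the critical points of a linear function $F$ on a minimal disk $M\subset\RR^n$ by data on the boundary:
\begin{enumerate}[\upshape(1)]
\item A level set through an interior critical point of multiplicity $k$ meets $\partial M$ at least $2k+2$ times (Rad\'o~\cite{rado}).
\item\label{schneider-item} The interior critical points, counted with multiplicity, are fewer than the local minima of $F|\partial M$ (Schneider~\cite{schneider}).
\end{enumerate}

Hoffman, Mart\'in, and White~\cite{HMW} turned~\eqref{schneider-item} into an identity that holds for every topological type and in curved ambient spaces. It is now a tool in the study of translators for mean curvature flow; see, for example,~\cite{GMM}. The purpose of this paper is to give a short proof of that identity.

\begin{theorem}[\cite{HMW}*{Theorem~1}]\label{main-theorem}
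Let $F:N\to\RR$ be a continuous function on a smooth Riemannian manifold of dimension at least $3$. Assume that
\begin{enumerate}[\upshape(1)]
\item the level sets of $F$ are smooth hypersurfaces, minimal if $\dim N=3$ and totally geodesic if $\dim N>3$, and
\item\label{crossing} every point of $\{F=t\}$ is a limit of points of $\{F>t\}$ and of points of $\{F<t\}$.
\end{enumerate}
Let $M$ be a compact minimal surface with boundary in $N$, on no component of which $F$ is constant. If the local minima of $F|\partial M$ form a finite set $Q$, then
\[
  \mathsf{N}(F|M)+s^\partial(F)=|Q|-\chi(M).
\]
\end{theorem}

Here $\mathsf{N}(F|M)$ counts the interior points where $M$ is tangent to a level set of $F$, each weighted by the order of contact. The term $s^\partial(F)$ counts boundary saddles: a boundary point from which $v$ level arcs of $F|M$ issue has weight $\lfloor v/2\rfloor$. That $v$ is finite is part of the assertion. We require only continuity of $M$ at its boundary, and we allow branch points (see \S\ref{minimal-section}).

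\begin{corollary}[\cite{HMW}*{Corollary~2}]\label{main-corollary}
In Theorem~\ref{main-theorem}, let $A$ be the set of local extrema of $F|\partial M$ that are not local extrema of $F|M$. Then
\[
  \mathsf{N}(F|M)\le |Q|-\chi(M)-|A|.
\]
\end{corollary}

As in~\cite{HMW}, Theorem~\ref{main-theorem} is a case of a topological theorem about Rad\'o functions. These functions, and the saddle multiplicity $w$, are defined in \S\ref{rado-section}.

\begin{theorem}[cf.~\cite{HMW}*{Theorems~24 and~46}]\label{topological-theorem}
Suppose that $M$ is a compact surface, with or without boundary, and that $F:M\to\RR$ is continuous and is Rad\'o at every interior point. Let $Q$ consist of the interior local extrema of $F$ and the local minima of $F|\partial M$. If $Q$ is finite, then $F$ is Rad\'o at every boundary point, $F$ has finitely many saddles, and
\[
  \sum_{p\in M}w(p)=|Q|-\chi(M).
\]
\end{theorem}

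The idea of the proof is that, in Theorem~\ref{main-theorem},
\[
  |Q|-\chi(M)=\dim H_1(M,Q;\ZZ_2).
\]
By the maximum principle, the corresponding groups of the sublevel sets $\{F<t\}$ are \emph{subspaces} of this vector space. They increase with $t$, so they jump only finitely often. A count of triangles shows that the jump in dimension at $t$ is the number of saddles at level $t$.

The proof in~\cite{HMW} doubles $M$ and cuts the double along finitely many level sets. It bounds the number of critical points by examining the ends of the pieces, proves in an appendix that the pieces without critical points are annuli, and then converts the count on the double to a count on $M$. None of those steps is needed here. We work on $M$ itself, one level at a time, and never determine the topology of the region between two levels. Finiteness of the set of saddles comes out together with the formula.

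Several ingredients are borrowed. Morse and Heins~\cites{morse-heins,morse-book} proved a relation of the same kind for pseudoharmonic functions on plane domains by following the Euler characteristic of the sublevel sets. Detecting critical levels of a continuous function by changes in homology goes back to Morse~\cite{morse-rank}; see~\cite{BMS} for a modern account. The maximum principle argument is Rad\'o's, and its homological form is in~\cite{HMW}*{Lemma~28}. The use of a bound on $H_1$ to show that level sets are finite graphs is from~\cite{HMW}*{\S8}. The count of triangles is in the spirit of Banchoff~\cite{banchoff}, and the local analysis of minimal surfaces is standard (compare~\cite{HMW}*{\S9}). What we add is the observation that the filtration by subspaces replaces all analysis between the levels. We use no result of~\cite{HMW}, and we do not discuss the noncompact and semicontinuity theorems of that paper.

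Section~\ref{rado-section} contains the definitions. Section~\ref{level-section} treats a single level, and \S\ref{sublevel-section} adds up the levels to prove Theorem~\ref{topological-theorem}. In \S\ref{minimal-section} we check that Theorem~\ref{topological-theorem} applies to minimal surfaces.

\section{Rad\'o Functions}\label{rado-section}

Homology has coefficients in $\ZZ_2$, and local extrema are not required to be strict. A {\bf finite graph} is a space homeomorphic to a finite simplicial complex of dimension at most $1$. We use two classical facts about triangulations.
\begin{enumerate}[\upshape(T1)]
\item If $G$ is a finite graph in a compact surface $M$ and $G\cap\partial M$ is finite, then $G$ is a subcomplex of some triangulation of $M$. (This follows from the Schoenflies theorem and the triangulability of surfaces; see~\cite{moise}*{Chapters~8 and~10} and~\cite{epstein}*{Appendix}.)
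\item After a barycentric subdivision, a subcomplex $K$ of a finite complex $X$ is {\bf full}: it contains each simplex whose vertices it contains. If $K$ is full and $K'$ is the union of the closed simplices that miss $K$, then $X\setminus K$ deformation retracts to $K'$ and $X\setminus K'$ deformation retracts to $K$, along segments in the simplices. (See~\cite{munkres}*{\S70}.)
\end{enumerate}
As usual, we compute the homology of an open subset of a complex with simplicial chains in sufficiently fine subdivisions.

\begin{definition}[\cite{HMW}*{Definitions~5, 7, and~23}]
A continuous function $F$ on a surface $M$ is {\bf Rad\'o at} $p$ if some neighborhood of $p$ in $\{F=F(p)\}$ consists of $p$ and finitely many arcs issuing from $p$ (possibly none), such that
\begin{enumerate}[\upshape(1)]
\item away from $p$, the arcs miss each other and miss $\partial M$, and
\item\label{two-sides} each arc lies in the closures of both $\{F>F(p)\}$ and $\{F<F(p)\}$.
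\end{enumerate}
The number of arcs is the {\bf valence} $v(p)$. The {\bf multiplicity} of $p$ is
\[
 w(p)=\begin{cases}
 \max\{\frac12v(p)-1,\,0\} &\text{if $p\notin\partial M$},\\
 \lfloor\frac12v(p)\rfloor &\text{if $p\in\partial M$},
 \end{cases}
\]
and $p$ is a {\bf saddle} if $w(p)>0$.
\end{definition}

If $F$ is Rad\'o at $p\in\partial M$, let $d(p)\in\{0,1,2\}$ be the number of directions along $\partial M$ in which $F<F(p)$ near $p$. At interior points, let $d(p)=0$.

\begin{lemma}\label{local-lemma}
Suppose that $F$ is Rad\'o at $p$. Then $v(p)=0$ if and only if $p$ is a local extremum of $F$. Furthermore, $v(p)+d(p)$ is even, and
\begin{equation}\label{local-formula}
  w(p)=1_Q(p)-1+\tfrac12\bigl(v(p)+d(p)\bigr),
\end{equation}
where $1_Q$ is the indicator function of the set $Q$ defined in Theorem~\ref{topological-theorem}.
\end{lemma}

\begin{proof}
By (T1), the arcs divide a small disk or half-disk about $p$ into sectors. The sign of $F-F(p)$ is constant on each sector, and by condition~\eqref{two-sides} it changes across each arc. This gives the first two assertions.

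An interior point is in $Q$ exactly when $v=0$, so~\eqref{local-formula} holds there. A boundary point is in $Q$ exactly when $d=0$. There the right side of~\eqref{local-formula} is $v/2$ if $d$ is even and $(v-1)/2$ if $d$ is odd, which is $\lfloor v/2\rfloor$ in both cases.
\end{proof}

\section{Level Sets}\label{level-section}

In this section and the next, $M$, $F$, and $Q$ satisfy the hypotheses of Theorem~\ref{topological-theorem}. We write
\[
  M[t]=\{F=t\},\qquad M_{<t}=\{F<t\},\qquad M_{\le t}=\{F\le t\}.
\]
Since $Q$ is finite, $F$ is not constant on any nonempty open set.

\begin{lemma}[Maximum Principle]\label{maximum-lemma}
Suppose that $c$ is a nonzero $2$-chain in a triangulation of $M$. Then the maximum of $F$ on the support $\spt c$ is attained on $\spt\partial c$ or at an interior local maximum of $F$. The same holds for minima.
\end{lemma}

\begin{proof}
The chain $\partial c$ consists of the edges that lie on exactly one triangle of $c$. Suppose that $p\in\spt c$ is on no such edge. Going around $p$ from one triangle to the next, we never leave $c$ and never reach an edge in $\partial M$. Hence $p\notin\partial M$, and $\spt c$ is a neighborhood of $p$.
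\end{proof}

\begin{proposition}\label{graph-proposition}
Each level set $L=M[t]$ is a finite graph, and $L\cap\partial M$ is finite. Consequently, $F$ is Rad\'o at every point of $M$.
\end{proposition}

\begin{proof}
Every component of $\partial M$ meets $Q$. Each of the finitely many arcs of $\partial M\setminus Q$ contains at most two points of $L$, because with three there would be a local minimum of $F|\partial M$ between the outer two. Thus
\[
  B=L\cap(\partial M\cup Q)
\]
is finite. By Lemma~\ref{local-lemma}, $L\setminus B$ is a locally finite graph in which every point has valence at least $2$. Fix a division of it into edges.

Consider the finite graphs $G$ that are unions of $B$ and of closed edges (perhaps infinitely many); $B$ itself is one. A nonzero cycle in $G$ cannot bound a chain $c$ in $M'=M\setminus(Q\setminus L)$, since Lemma~\ref{maximum-lemma} would give $F\equiv t$ on $\spt c$. Hence
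\[
  \dim H_1(G)\le\dim H_1(M')<\infty.
\]
We can therefore choose $G$ with $\dim H_1(G)$ as large as possible and, subject to that, with as few components as possible.

Suppose that some edge is not in $G$. Prolong it at both ends, edge by edge and without backtracking, stopping an end when it reaches $G$. No vertex outside $G$ is visited twice, for otherwise we could add a closed curve to $G$ and increase $\dim H_1(G)$. An end that never stops therefore leaves every compact subset of $L\setminus B$, and so it converges to a point of the finite set $B$. Thus we obtain an arc attached to $G$ at its endpoints, which may coincide. Adding this arc to $G$ either increases $\dim H_1(G)$, or preserves it and joins two components. Both contradict the choice of $G$. Hence $L=G$.

Finally, short arcs of $L$ issuing from a boundary point lie otherwise in the interior of $M$, and they satisfy condition~\eqref{two-sides} because $F$ is Rad\'o there.
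\end{proof}

By (T1), for each $t$ we can triangulate $M$ so that $M[t]$ is a subcomplex and the points of $Q$ are vertices. The sign of $F-t$ is constant on each open simplex, so $M_{\le t}$ is also a subcomplex. After a barycentric subdivision, both are full. We call such a triangulation {\bf adapted to} $t$. By (T2), $M_{<t}=M_{\le t}\setminus M[t]$ has the homotopy type of a finite complex. For $X=M_{<t}$ or $X=M_{\le t}$, we can thus define
\[
  h(X)=|Q\cap X|-\chi(X).
\]

\begin{proposition}\label{jump-proposition}
For every $t$,
\[
  h(M_{\le t})-h(M_{<t})=\sum_{p\in M[t]}w(p).
\]
\end{proposition}

\begin{proof}
Let $L=M[t]$, and use a triangulation adapted to $t$. Call a simplex of $M_{\le t}$ \emph{mixed} if it has a vertex in $L$ and a vertex not in $L$. Let $E$ and $T$ be the numbers of mixed edges and mixed triangles. The other simplices of $M_{\le t}$ form $L$ and, by (T2), a deformation retract of $M_{<t}$. Hence
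\[
  \chi(M_{\le t})-\chi(M_{<t})=\chi(L)+T-E.
\]
Each mixed triangle has two mixed edges. A mixed edge meets the open set $M_{<t}$, so every triangle of $M$ that contains it is mixed. There are two such triangles unless the edge lies in $\partial M$, in which case there is one. Since $\partial M$ contains $\sum_{p\in L}d(p)$ mixed edges,
\[
  2T=2E-\sum_{p\in L}d(p).
\]
Also $\chi(L)=\sum_{p\in L}(1-\frac12v(p))$, where only vertices contribute. Therefore
\[
  \chi(M_{\le t})-\chi(M_{<t})=\sum_{p\in L}\Bigl(1-\tfrac12\bigl(v(p)+d(p)\bigr)\Bigr).
\]
By~\eqref{local-formula}, the right side is $|Q\cap L|-\sum_{p\in L}w(p)$.
\end{proof}

\section{Sublevel Sets}\label{sublevel-section}

Let $P$ be the set of interior local maxima of $F$, and let $R=Q\setminus P$. For $X\subset M$, write $X^*=X\setminus P$, and let $V(X)$ be the image of
\begin{equation}\label{inclusion}
  H_1(X^*,R\cap X)\to H_1(M^*,R).
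\end{equation}
The target is finite-dimensional, and $V(X)\subset V(Y)$ whenever $X\subset Y$. (For minimal surfaces $P$ is empty, and the target is $H_1(M,Q)$.)

\begin{lemma}\label{dimension-lemma}
If $X=M_{<t}$ or $X=M_{\le t}$, then $\dim V(X)=h(X)$.
\end{lemma}

\begin{proof}
Each point of $P\cap X$ has a disk neighborhood in $X$. Removing it lowers the Euler characteristic by $1$ and disconnects nothing. Thus the pair $(X^*,R\cap X)$ has Euler characteristic $-h(X)$. It suffices to show that its $H_0$ and $H_2$ vanish and that~\eqref{inclusion} is injective.

On each component of $X$, the function $F$ attains its minimum. It does so at a local minimum of $F$ on $M$, and hence at a point of $R$. Thus $H_0(X^*,R\cap X)=0$.

By Lemma~\ref{maximum-lemma}, a nonzero $2$-chain in $M^*$ attains its maximum of $F$ on its boundary. So the boundary is nonzero, and if the boundary lies in $X$, then the whole chain does. Hence $H_2(X^*)=0$, and $H_1(X^*)\to H_1(M^*)$ is injective. Because $R$ is finite, the exact sequences of the pairs give the same two conclusions for the relative groups.
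\end{proof}

\begin{lemma}\label{limit-lemma}
For each $t$ and all sufficiently small $\eps>0$,
\[
  V(M_{<t-\eps})=V(M_{<t})\qquad\text{and}\qquad V(M_{<t+\eps})=V(M_{\le t}).
\]
\end{lemma}

\begin{proof}
The space $V(M_{<t})$ is spanned by finitely many relative cycles in $M_{<t}$. Their supports are compact, so they lie in $M_{<t-\eps}$ for small $\eps$. This proves the first equality.

For the second, take a triangulation adapted to $t$, and let $W$ be the complement of the closed simplices that miss $M_{\le t}$. Then $W$ is an open neighborhood of $M_{\le t}$ with no additional vertices, and hence with no additional points of $Q$. By (T2), it deformation retracts to $M_{\le t}$. The points that move stay in the closure of $W\setminus M_{\le t}$, so they avoid $P\cap W$, which is interior to $M_{\le t}$. Thus $W^*$ deformation retracts to $(M_{\le t})^*$, and $V(W)=V(M_{\le t})$. By compactness,
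\[
  M_{\le t}\subset M_{<t+\eps}\subset W
\]
for small $\eps$, and the second equality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topological-theorem}]
By Proposition~\ref{graph-proposition}, $F$ is Rad\'o everywhere. By Lemma~\ref{dimension-lemma}, the function
\[
  t\mapsto\dim V(M_{<t})=h(M_{<t})
\]
is nondecreasing and integer-valued. It equals $0$ for $t\le\min F$ and $|Q|-\chi(M)$ for $t>\max F$. So it has finitely many jumps, and they add up to $|Q|-\chi(M)$. By Lemmas~\ref{dimension-lemma} and~\ref{limit-lemma}, its left and right limits at any $t$ are $h(M_{<t})$ and $h(M_{\le t})$. By Proposition~\ref{jump-proposition}, the jump at $t$ is therefore $\sum_{p\in M[t]}w(p)$. This proves the formula. Since each $w(p)$ is a nonnegative integer, there are finitely many saddles.
\end{proof}

\begin{remark}
Adding only the jumps up to a given level shows that every open or closed sublevel set $X$ contains exactly $|Q\cap X|-\chi(X)$ saddles, counted with multiplicity.
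\end{remark}

\section{Minimal Surfaces}\label{minimal-section}

We regard the surface in Theorem~\ref{main-theorem} as a continuous map $\phi:M\to N$ that is a minimal immersion, possibly branched, on the interior of $M$. Thus $\phi$ is conformal and harmonic in suitable local coordinates, and $F|M$ means $F\circ\phi$. At a branch point $p$, as in~\cite{HMW}*{\S9}, the weight in $\mathsf{N}(F|M)$ is by definition $w(p)$. We need one result from analysis.

\begin{theorem*}[Hartman-Wintner~\cite{hartman-wintner}; see also~\cite{micallef-white}*{Theorem~1.1}]
Suppose that $u$ is a smooth real function near $0\in\RR^2$, that $u(0)=0$, and that
\begin{equation}\label{differential-inequality}
  |\Delta u|\le C(|u|+|Du|).
\end{equation}
Then either $u\equiv0$ near $0$, or there is a nonzero homogeneous harmonic polynomial $H$ of degree $k\ge1$ such that
\[
  u=H+o(|z|^k)\qquad\text{and}\qquad Du=DH+o(|z|^{k-1}).
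\]
\end{theorem*}

\begin{proposition}\label{minimal-proposition}
Under the hypotheses of Theorem~\ref{main-theorem}, $F\circ\phi$ is Rad\'o at each interior point $p$, and $v(p)\ge2$. If $p$ is not a branch point, then $w(p)$ is the order of contact at $p$ of $M$ with the level set of $F$.
\end{proposition}

\begin{proof}
Let $t=F(\phi(p))$, and let $y$ be the signed distance to $\Sigma=\{F=t\}$ near $\phi(p)$. Locally, $F-t$ has constant sign on each side of $\Sigma$, and the two signs differ by hypothesis~\eqref{crossing}. So we may assume that $y$ and $F-t$ have the same sign.

Let $u=y\circ\phi$, in a conformal coordinate $z$ centered at $p$. The partial derivatives $\phi_1$ and $\phi_2$ are orthogonal and have the same length $\lambda$. Since $\phi$ is harmonic,
\[
  \Delta u=\nabla^2y(\phi_1,\phi_1)+\nabla^2y(\phi_2,\phi_2).
\]
Recall that $\nabla^2y(\nabla y,\cdot)=0$, and that along $\Sigma$ the tangential part of $\nabla^2y$ is the second fundamental form, up to sign. If $\Sigma$ is totally geodesic, then $|\nabla^2y|\le C|y|$, and~\eqref{differential-inequality} follows. If $\dim N=3$ and $\Sigma$ is minimal, then $|\Delta_Ny|\le C|y|$. Where $\lambda\ne0$, let $\nu$ be a unit normal to $M$. Then
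\[
  \Delta u=\lambda^2\bigl(\Delta_Ny-\nabla^2y(\nu,\nu)\bigr)
\]
and
\[
  \lambda^2\,|\nabla^2y(\nu,\nu)|\le C\lambda^2\bigl(1-\langle\nu,\nabla y\rangle^2\bigr)=C|Du|^2.
\]
Where $\lambda=0$, we have $\Delta u=0$. Since $\lambda$ and $Du$ are locally bounded, \eqref{differential-inequality} holds in this case too.

Suppose that the second alternative of the Hartman-Wintner Theorem holds. After a rotation, $r^{-k}u(re^{i\theta})$ converges in $C^1$, as $r\to0$, to a nonzero multiple of $\sin k\theta$. So the zero set of $u$ near $p$ consists of $2k$ arcs issuing from $p$, across each of which $u$ changes sign. Thus $F\circ\phi$ is Rad\'o at $p$, with $v(p)=2k$ and $w(p)=k-1$. At an unbranched point, $k-1$ is the order of contact, which is $0$ exactly when the intersection is transverse.

It remains to exclude the first alternative. Let $Z$ be the interior of $\{F\circ\phi=t\}$ in $M\setminus\partial M$. At a limit point of $Z$ in $M\setminus\partial M$, the second alternative is impossible, because it makes the level set nowhere dense nearby. Hence $Z$ is both open and closed in $M\setminus\partial M$. As $F\circ\phi$ is constant on no component of $M$, the set $Z$ is empty.
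\end{proof}

\begin{proof}[Proofs of Theorem~\ref{main-theorem} and Corollary~\ref{main-corollary}]
By Proposition~\ref{minimal-proposition} and Lemma~\ref{local-lemma}, $F|M$ is Rad\'o in the interior and has no interior local extrema. So Theorem~\ref{topological-theorem} applies, with the set $Q$ of Theorem~\ref{main-theorem}. In $\sum w(p)$, the interior points contribute $\mathsf{N}(F|M)$ and the boundary points contribute $s^\partial(F)$. This proves Theorem~\ref{main-theorem}.

If $p\in A$, then $d(p)$ is even, so $v(p)$ is even and positive by Lemma~\ref{local-lemma}. Hence $w(p)\ge1$. Thus $s^\partial(F)\ge|A|$, which proves Corollary~\ref{main-corollary}.
\end{proof}

\end{document}
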